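\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sSC}{\mathsf{SC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tile}{\mathrm{tile}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[From discretizations to semi-conjugacies]{The Factors of Semi-flows:\\ From Discretizations to Semi-conjugacies}
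\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To determine how much of a dynamical system is retained by a discretization, we ask when a discretization can be \emph{straightened} into a semi-conjugacy. We answer this question when the model is any structurally stable flow and the source is any continuous flow on a compact metric space. A homotopy class of maps contains a semi-conjugacy exactly when it contains a map that respects the stable lamination of the model and the direction of time. No closeness of the two flows is assumed. For gradient-like Morse--Smale models the criterion is finite: each such flow has a Morse tessellation that makes it a factor of every semi-flow with the same tessellation. For these models we also determine the weak homotopy type of the space of semi-conjugacies. Finally, every Morse tessellation yields a semi-conjugacy to a flow on its order complex, and non-zero products of connecting homomorphisms certify simplices in the image. This removes the structural hypotheses from McCord's theorem on simplicial models, and applies to parabolic flows and braids.
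\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Prelude}

Conley theory replaces a dynamical system by a finite amount of data: a filtering by attracting blocks, a partial order, and homology. From these data one usually concludes that certain invariant sets or connecting orbits exist. A much stronger conclusion is that a known flow is a \emph{factor} of the system. Then all orbits of the known flow are present, and they fit together continuously.

Spendlove and Vandervorst \cite{SpV} encode a semi-flow as a second topology on its phase space, discretize this topology by Morse tessellations, and augment the result with a differential module. In their concluding chapter they ask to what extent dynamics can be studied equivalently through the bi-topological space, and whether semi-conjugacies onto finite models exist under weaker hypotheses than those of McCord \cite{Mc}, cf.\ \cite[Sect.'s 6.1.2 and 6.2.2]{SpV}. Both are instances of the problem treated here: \emph{which static data force a given flow to be a factor?}

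\subsection{Discretization and straightening}
Let $\varphi$ and $\psi$ be continuous flows on compact metric spaces $X$ and $Y$. A \emph{semi-conjugacy} is a continuous map $h\colon X\to Y$ such that
\[
h(\varphi_tx)=\psi_{\sigma(t,x)}h(x),\qquad \sigma(t,x)=\int_0^t a(\varphi_sx)\,ds,
\]
for some continuous function $a>0$. It is \emph{time-preserving} if $a=1$. If $h$ is onto, then $\psi$ is a \emph{factor} of $\varphi$. For a semi-flow $\varphi$ these notions refer to the shift flow on the compact space $\widehat X$ of complete orbits $\gamma\colon\R\to X$. We write $\ev(\gamma)=\gamma(0)$. For a flow, $\ev$ identifies $\widehat X$ with $X$.

By a \emph{structurally stable flow} we mean the flow $\psi$ of a $C^1$ vector field on a closed, connected, smooth manifold $Y$ that satisfies Axiom~A and the strong transversality condition. We number its basic sets $\Lambda_1,\dots,\Lambda_n$ so that connecting orbits lower the index. The flow is \emph{gradient-like} if every $\Lambda_j$ is a rest point. All Morse--Smale gradient flows are of this kind. Recording the basic set to which a point converges gives a discretization map
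\[
\ell_\psi\colon Y\to\{1,\dots,n\}.
\]
A continuous map $f\colon X\to Y$ is \emph{compatible} with a Morse decomposition $(M_1,\dots,M_n)$ of $\varphi$ if $\ell_\psi\circ f$ is a discrete Lyapunov function for the decomposition, and if, within each stable set, $f$ sends orbit segments into weak stable manifolds and preserves the direction of time on the Morse set, cf.\ Defn.\ \ref{compatible}. For gradient-like $\psi$ only the first requirement is present.

\begin{maintheorem}\label{A}
Let $\psi$ be a structurally stable flow on $Y$ and let $\varphi$ be a continuous flow on a compact metric space $X$. A homotopy class of maps $X\to Y$ contains a semi-conjugacy if and only if it contains a map that is compatible with a Morse decomposition $(M_1,\dots,M_n)$ of $\varphi$. In that case the semi-conjugacy can be chosen to map $M_j$ into $\Lambda_j$ for all $j$. If $\psi$ is gradient-like, it can also be chosen time-preserving.
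\end{maintheorem}

Nothing is assumed about smoothness, hyperbolicity or transversality of $\varphi$, and $f$ need not be approximately equivariant. In the gradient-like case a single finite object serves for all $\varphi$ at once. Recall that an \emph{attracting block} is a closed set $N$ with $\varphi_t(N)\subset\Int N$ for all $t>0$.

\begin{maintheorem}\label{B}
Let $\psi$ be a gradient-like structurally stable flow on $Y$. There are attracting blocks $\varnothing=N_0\subset N_1\subset\dots\subset N_n=Y$ for $\psi$ with the following property. If $\varphi$ is a semi-flow on a compact metric space $X$, and $f\colon X\to Y$ is a continuous map for which all $f^{-1}N_j$ are attracting blocks, then $f\circ\ev$ is homotopic to a time-preserving semi-conjugacy $\widehat X\to Y$.

In particular, $\psi$ is a factor of every semi-flow on $Y$ for which the sets $N_j$ are attracting blocks.
\end{maintheorem}

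Inside the tiles $N_j\smallsetminus N_{j-1}$ the semi-flow is arbitrary. The last assertion characterizes the gradient-like flows among the structurally stable ones, cf.\ Prop.\ \ref{converse}. It also follows that, for these models, maps of bi-topological spaces and semi-conjugacies represent the same homotopy classes, cf.\ Cor.\ \ref{bitop}. The straightening works in families and gives a complete homotopical classification.

\begin{maintheorem}\label{C}
Let $\psi$ be a gradient-like structurally stable flow on $Y$, and let $\varphi$ be a continuous flow on a compact metric space $X$ with a Morse decomposition $(M_1,\dots,M_n)$. Let $\mathscr F$ be the space of continuous maps $X\to Y$ that send the stable set of $M_j$ into the stable manifold of $\Lambda_j$ for every $j$. Then the inclusion of the subspace of time-preserving semi-conjugacies into $\mathscr F$ is a weak homotopy equivalence.
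\end{maintheorem}

\subsection{Algebraization and finite models}
The second theme concerns the case in which no model is known in advance. A \emph{Morse tessellation} is a map $\tile\colon X\to\sP$ to a finite poset such that $N_\alpha=\tile^{-1}\alpha$ is an attracting block for every down-set $\alpha\subset\sP$, cf.\ \cite{SpV}. Its tiles are $T_p=\tile^{-1}p$. If $q$ covers $p$, then $T_p$ is closed in the locally compact space $T_p\cup T_q$. This gives a connecting homomorphism
\[
\delta_{pq}\colon H_c^*(T_p)\to H_c^{*+1}(T_q)
\]
in compactly supported Alexander--Spanier cohomology, with any fixed coefficients. These groups are the cohomological Conley indices of the tiles.

The order complex $\Delta(\sP)$ is the set of probability vectors $\mu$ on $\sP$ whose support is a chain. We equip it with the flow of
\begin{equation}\label{model}
\dot\mu(p)=\mu(p)\Bigl(\sum_{q>p}\mu(q)-\sum_{q<p}\mu(q)\Bigr).
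\end{equation}

\begin{maintheorem}\label{D}
Every Morse tessellation of a semi-flow on a compact metric space $X$ determines a time-preserving semi-conjugacy $h\colon\widehat X\to\Delta(\sP)$, for which the preimage of a vertex $p$ is the set of complete orbits in $T_p$. Suppose that $p_i$ covers $p_{i-1}$ for $i=1,\dots,k$, and that
\[
\delta_{p_{k-1}p_k}\circ\dots\circ\delta_{p_0p_1}\neq0 .
\]
Then the image of $h$ contains the closed simplex $[p_0,\dots,p_k]$.
\end{maintheorem}

\subsection{Earlier work}
Semi-conjugacies obtained from the Conley index go back to Mischaikow \cite{Mi} for bistable equations and to McCord and Mischaikow \cite{MM} for delay equations. The general result of McCord \cite{Mc} has the order complex as its model. It requires the Conley indices and the connection matrix to resemble a Morse complex and the poset to be the face poset of a regular CW-complex, and it reparametrizes time. It is still the tool used to pass from computed connection matrices to global dynamics, cf.\ \cite[Sect.\ 16.3]{GGK}. The idea of using transit times as coordinates is taken from \cite{MM,Mc}. The proof of Theorem \ref{D} also uses the connection map of \cite{Co,Sa}, and is a continuous-time relative of Szymczak's detection of itineraries by products of index maps \cite{Sz}.

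In hyperbolic dynamics, semi-conjugacies without a smallness assumption are known from Franks \cite{Fr}, Handel \cite{Ha}, and Ishii and Smillie \cite{IS}. These results rely on expansion and contraction with fixed dimensions, which are absent along an orbit joining saddles of different index. For general structurally stable systems the known statement is topological stability: the model is a factor of all sufficiently $C^0$-close systems, cf.\ \cite{Ni,Ro,MSS}. Theorems \ref{A} and \ref{B} are global versions of this statement. Fourel \cite{Fo} recently identified the flow category of a Morse--Smale gradient flow with the exit path category of its stable stratification. Theorem \ref{C} is in the same spirit, but it produces strictly equivariant maps and allows arbitrary sources.

The classical way to improve a map $f$ is to form $\psi_L\circ f\circ\varphi_{-L}$ with $L$ large. This does not suffice here, since orbits of $\psi$ can leave a basic set at arbitrarily late times. The new ingredient is a \emph{variable lag} $L(x)$, which grows by a suitable amount each time the orbit of $x$ enters a smaller attracting block, cf.\ Sect.\ \ref{straight}.

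\section{Attracting blocks and compatible maps}\label{blocks}

In this section and in Section \ref{straight}, $\varphi$ is a continuous flow on a compact metric space $X$ unless stated otherwise. Throughout, $\psi$ is a structurally stable flow with vector field $v$. We embed $Y$ in some $\R^m$ and use the Euclidean distance.

\subsection{Attracting blocks}
For an attracting block $N$ define the \emph{entrance time}
\[
\tau_N(x)=\inf\{t\in\R\mid\varphi_tx\in N\}\in[-\infty,\infty].
\]
Then $\varphi_tx\in N$ if and only if $t\ge\tau_N(x)$, and $\tau_N(\varphi_tx)=\tau_N(x)-t$. The function $\tau_N$ is continuous, because $\{\tau_N\le t\}=\varphi_{-t}N$ is closed and $\{\tau_N<t\}=\bigcup_{s<t}\varphi_{-s}\Int N$ is open.

A \emph{Morse decomposition} is a list $(M_1,\dots,M_n)$ of disjoint, possibly empty, compact invariant sets such that every other point $x$ has $\alpha(x)\subset M_i$ and $\omega(x)\subset M_j$ with $j<i$. Put $\ell_\varphi(x)=j$ if $\omega(x)\subset M_j$. The set
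\[
A_j=\{x\mid\alpha(x)\subset M_1\cup\dots\cup M_j\}
\]
is an attractor. Its basin is the open set $\{\ell_\varphi\le j\}$, and it attracts compact subsets of the basin uniformly, cf.\ \cite{Co}.

\begin{lemma}\label{blocklemma}
Let $A$ be an attractor and let $O\supset A$ be an open, forward invariant subset of its basin. For every compact $C\subset O$ there is an attracting block $N$ with $A\cup C\subset N\subset O$.
\end{lemma}

\begin{proof}
Take a compact neighborhood of $A\cup C$ in $O$. By uniform attraction its forward orbit $C'\subset O$ is compact. Choose a continuous $\chi\colon X\to[0,1]$ that is $0$ on $C'$ and $1$ outside $O$, and set
\[
W(x)=\sup_{t\ge0}\chi(\varphi_tx),\qquad V(x)=W(x)+\int_0^\infty e^{-t}W(\varphi_tx)\,dt .
\]
On $O$ the supremum is locally taken over a compact time interval, so $W$ is continuous there. At points outside $O$ continuity follows from $\chi\le W\le1$. Hence $V$ is continuous and non-increasing along orbits, $V=0$ on $C'$, and $V\ge1$ outside $O$. If $0<V(x)\le\frac12$, then $t\mapsto W(\varphi_tx)$ decreases from a positive value to $0$, and therefore $V(\varphi_tx)<V(x)$ for all $t>0$. Thus $N=\{V\le\frac12\}$ has the required properties.
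\end{proof}

\subsection{Stable sets of the model}
We use the standard theory of Axiom A flows, cf.\ \cite{FH}. The basic sets form a Morse decomposition. Write $W_j=\ell_\psi^{-1}(j)$ for the stable set of $\Lambda_j$. Every compact subset of $W_j$ is attracted uniformly to $\Lambda_j$. Indeed, its $\omega$-limit set lies in the $j$-th attractor and in the closed invariant set $\{\ell_\psi\ge j\}$, and these two sets intersect in $\Lambda_j$.

Every point of $Y$ lies on a strong stable and on a strong unstable manifold. Strong transversality therefore gives
\begin{equation}\label{transv}
T_yY=E^s_y+E^u_y+\R v(y),\qquad y\in Y,
\end{equation}
where $E^s_y$ and $E^u_y$ consist of the vectors $w$ with $D\psi_tw\to0$ as $t\to\infty$ and as $t\to-\infty$, respectively. If $\psi$ is gradient-like, then $v(y)\in E^s_y$ and the last summand can be omitted.

If $\Lambda_j$ is not a rest point, then $W_j$ is partitioned into weak stable manifolds. A path in $W_j$ is \emph{leafwise} if it lies in one of them.

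\begin{lemma}\label{phase}
For a leafwise path $c\colon[0,1]\to W_j$ there is a unique continuous function $s$ with $s(0)=0$ such that
\[
|\psi_Lc(t)-\psi_{L+s(t)}c(0)|\to0\quad\text{as }L\to\infty .
\]
The \emph{phase} $s(1)$ is additive under concatenation. On a family of leafwise paths that is compact in the uniform topology, the phase is continuous and the convergence is uniform.
\end{lemma}

\begin{proof}
If $\psi_sy$ is forward asymptotic to $y\in W_j$, then $\psi_s$ fixes $\omega(y)$ pointwise. Since $\Lambda_j$ contains no rest point, such $s$ lie in a discrete subgroup of $\R$. This gives uniqueness, and hence additivity.

The other assertions are unaffected by applying $\psi_T$ to the paths. For large $T$ a compact family is moved into the union of the local stable manifolds of points of $\Lambda_j$. By the local product structure this union is laminated by local weak stable manifolds, and a weak stable manifold meets a chart in countably many plaques. So a leafwise path within a chart lies in one plaque. After a uniform subdivision we may assume that every path lies in a plaque. The assertions then follow from the uniform contraction and the continuous dependence of local strong stable manifolds.
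\end{proof}

\subsection{Compatible maps}

\begin{definition}\label{compatible}
Let $f\colon X\to Y$ be continuous and put $\ell=\ell_\psi\circ f$. The map $f$ is \emph{compatible} with a Morse decomposition $(M_1,\dots,M_n)$ if
\begin{enumerate}
\item[(C1)] for every $x$, the function $t\mapsto\ell(\varphi_tx)$ is non-increasing and equals $\ell_\varphi(x)$ for large $t$;
\end{enumerate}
and if, whenever $\Lambda_j$ is not a rest point,
\begin{enumerate}
\item[(C2)] $f$ maps every orbit segment $\varphi_{[0,t]}x$ on which $\ell=j$ to a leafwise path, whose phase we denote by $\sigma(t,x)$;
\item[(C3)] for every $x\in M_j$ there is a $t>0$ with $\sigma(t,x)>0$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (C2) is automatic if $\Lambda_j$ is a periodic orbit or a suspended subshift of finite type, since the transversals of the lamination are then totally disconnected. For a periodic orbit, (C3) says that the orbits in $M_j$ wind around it in the positive direction.
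\end{remark}

\begin{lemma}\label{sandwich}
Let $f$ be compatible. Then $\ell=j$ on $M_j$. The set $O_j=\{\ell\le j\}$ is open and forward invariant, contains $A_j$, and lies in the basin of $A_j$.
\end{lemma}

\begin{proof}
Openness follows from that of $\{\ell_\psi\le j\}$. Forward invariance and the inequality $\ell\ge\ell_\varphi$ follow from (C1). The set $M_j\smallsetminus O_j$ is compact and backward invariant. If it were non-empty it would contain a complete orbit, contradicting (C1). Hence $\ell=j$ on $M_j$. Finally, the backward orbit of a point of $A_j$ approaches $M_1\cup\dots\cup M_j\subset O_j$, so the point lies in $O_j$.
\end{proof}

\section{Equivariant shadowing}\label{shadow}

An \emph{$\varepsilon$-orbit} is a continuous curve $\gamma\colon\R\to Y$ with $|\gamma(t+s)-\psi_s\gamma(t)|\le\varepsilon$ for all $t\in\R$ and $s\in[0,1]$. Spaces of curves carry the topology of locally uniform convergence. It is classical that $\varepsilon$-orbits are shadowed, cf.\ \cite{Ro}, but the shadowing orbit is not unique. We need a choice that is continuous and commutes with time shifts; such choices are studied for homeomorphisms in \cite{Ar}. We construct one by Robbin's method of right inverses \cite{Rb}.

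\begin{proposition}\label{shadowing}
For every $r\in(0,\frac12)$ there are an $\varepsilon>0$ and a continuous, shift-equivariant assignment to each $\varepsilon$-orbit $\gamma$ of a $C^1$ curve $S\gamma\colon\R\to Y$ and a continuous function $a_\gamma\colon\R\to[-r,r]$, such that
\[
\tfrac{d}{dt}S\gamma=(1+a_\gamma)\,v(S\gamma),\qquad \|S\gamma-\gamma\|_\infty\le r .
\]
If $\gamma$ is an orbit of $\psi$, then $S\gamma=\gamma$. If $\psi$ is gradient-like, then $a_\gamma=0$.
\end{proposition}

\begin{proof}
Put $\kappa=0$ if $\psi$ is gradient-like and $\kappa=1$ otherwise.

\emph{Step 1: extension.} Let $\pi$ be the nearest point projection onto $Y$. Extend $v$ to a compactly supported $C^1$ field on $\R^m$ that equals $v(\pi z)-c(z-\pi z)$ near $Y$, and denote its flow again by $\psi$. Near $Y$ the distance to $Y$ decays exactly like $e^{-ct}$. In particular, a complete orbit that stays near $Y$ lies in $Y$.

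Along an orbit in $Y$, the normal component of a solution of the linearized equation decays like $e^{-ct}$. The tangential component solves the linearized equation of $Y$ with a forcing term of order $e^{-ct}$. Take $c$ larger than the exponential growth rate of $D\psi_{-t}$ on $TY$. Variation of constants from $t=+\infty$ then shows that every normal vector is the normal component of a vector that decays in forward time. So, with $E^s_y$ and $E^u_y$ now taken in $\R^m$, Eqn.\ \eqref{transv} gives
\begin{equation}\label{ambient}
\R^m=E^s_y+E^u_y+\kappa\R v(y),\qquad y\in Y .
\end{equation}

\emph{Step 2: smoothing.} Fix a smooth function $\rho\ge0$ with support in $(0,1)$ and integral $1$. For an $\varepsilon$-orbit $\gamma$ put
\[
z(t)=\int\rho(t-s)\,\psi_{t-s}\gamma(s)\,ds .
\]
Differentiating and using $\int\rho'=0$ gives $\|z-\gamma\|_\infty+\|\dot z-v(z)\|_\infty=O(\varepsilon)$. If $\gamma$ is an orbit, then $z=\gamma$. Consider the operator
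\[
\mathscr D(\xi,a)=\dot\xi-Dv(z)\xi-\kappa a\,v(z).
\]

\emph{Step 3: an approximate right inverse.} Fix $y\in Y$. By \eqref{ambient} we can write $w=w^s+w^u+\kappa\beta v(y)$, with all terms linear in $w\in\R^m$. Let $\chi$ be a smooth, compactly supported function on $[0,\infty)$ that equals $1$ near $0$. Define
\[
\Gamma_y(t)w=\begin{cases}D\psi_tw^s+\kappa\beta\chi(t)v(\psi_ty),&t>0,\\ -D\psi_tw^u,&t<0,\end{cases}
\qquad
k_y(t)w=\begin{cases}\beta\chi'(t),&t>0,\\0,&t\le0.\end{cases}
\]
Then $\Gamma_y$ jumps by the identity at $0$, tends to $0$ at $\pm\infty$, and satisfies $\dot\Gamma_y=Dv(\psi_ty)\Gamma_y+\kappa v(\psi_ty)k_y$ for $t\ne0$. Cut $\Gamma_y$ off on two unit intervals far from $0$. It then has compact support and satisfies this equation up to an error of $L^1$-norm at most $\frac14$. By Gronwall's inequality there is a neighborhood $U_y$ of $y$ in $\R^m$ such that, for small $\varepsilon$ and $z(s)\in U_y$, the function
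\[
e_y(t,s)=\dot\Gamma_y(t-s)-Dv(z(t))\Gamma_y(t-s)-\kappa v(z(t))k_y(t-s),\qquad t\ne s,
\]
satisfies $\int\|e_y(t,s)\|\,dt\le\frac12$.

Cover $Y$ by finitely many $U_{y_i}$, choose a subordinate partition of unity $\rho_i$ near $Y$, and take $\varepsilon$ small enough for all $y_i$. For bounded continuous $w\colon\R\to\R^m$ put
\[
G_0w(t)=\sum_i\int\rho_i(z(s))\,\bigl(\Gamma_{y_i}(t-s),k_{y_i}(t-s)\bigr)w(s)\,ds .
\]
Then $\mathscr DG_0=I+E$, where $E$ has the kernel $e(t,s)=\sum_i\rho_i(z(s))e_{y_i}(t,s)$.

\emph{Step 4: an exact right inverse.} There are constants $C,R$, independent of $\gamma$, such that $\|e\|\le C$, and $e=0$ for $|t-s|>R$. Moreover $\int\|e(t,s)\|\,dt\le\frac12$. By induction the kernel of $E^k$ has $t$-integral at most $2^{-k}$, is bounded by $C2^{1-k}$, and vanishes for $|t-s|>kR$. Thus $\|E^k\|\le2kRC2^{1-k}$ in the supremum norm. Consequently
\[
G=G_0\sum_{k\ge0}(-E)^k
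\]
is a right inverse of $\mathscr D$ on bounded continuous functions, with a bound independent of $\gamma$.

\emph{Step 5: contraction.} The equation $\frac{d}{dt}(z+\xi)=(1+\kappa a)v(z+\xi)$ reads $\mathscr D(\xi,a)=v(z)-\dot z+Q(\xi,a)$, where
\[
Q(\xi,a)=(1+\kappa a)v(z+\xi)-v(z)-Dv(z)\xi-\kappa a\,v(z).
\]
We have $Q(0,0)=0$. Since $Dv$ is uniformly continuous, the Lipschitz constant of $Q$ on a ball about $0$ tends to $0$ with the radius. Choose the radius small, and then $\varepsilon$ small. The map $(\xi,a)\mapsto G\bigl(v(z)-\dot z+Q(\xi,a)\bigr)$ is then a contraction of the ball. Its fixed point defines $S\gamma=z+\xi$ and $a_\gamma=\kappa a$. The curve $S\gamma$ lies in $Y$ by Step 1, and the fixed point is $0$ if $\gamma$ is an orbit.

Every step commutes with time shifts. The operator $G$ is a uniform limit of integral operators of finite range. Hence $(\gamma,w)\mapsto Gw$ is continuous for locally uniform convergence on bounded sets. The iterates of $0$ therefore depend continuously on $\gamma$, and so does their uniform limit.
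\end{proof}

\section{Straightening}\label{straight}

We first fix constants that depend only on $\psi$. Choose $r\in(0,\frac12)$ such that $r$-close maps into $Y$ are homotopic and distinct basic sets are more than $2r$ apart. Let $\varepsilon$ be given by Proposition \ref{shadowing}, and let $K\ge1$ be a Lipschitz constant for all $\psi_t|_Y$ with $t\in[0,1]$. Put
\[
\delta=\min\Bigl\{r,\frac{\varepsilon}{2nK^2}\Bigr\}.
\]
A continuous map $g\colon X\to Y$ is \emph{straight of type $j$} on a set $Z\subset X$ if
\begin{align}
\dist(g(x),\Lambda_j)&<\delta/(1+K) &&\text{for } x\in Z,\label{near}\\
|g(\varphi_tx)-\psi_tg(x)|&<\delta &&\text{for } t\in[0,1]\text{ and } x,\varphi_tx\in Z.\label{equi}
\end{align}
If $\Lambda_j$ is a rest point, then \eqref{near} implies \eqref{equi}. If $g$ is straight of type $j$ on a compact set, then by compactness it is straight of type $j$ on a closed neighborhood of that set.

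\subsection{The variable lag}
The following proposition joins maps that are straight on the individual tiles.

\begin{proposition}\label{lag}
Let $f\colon X\to Y$ be continuous and let $\varnothing=N_0\subset\dots\subset N_n=X$ be attracting blocks. Let $L_1>\dots>L_n$ be numbers and let $u_1,\dots,u_n$ be continuous functions on $X$. Assume that
\begin{enumerate}
\item[(i)] $g_j(x)=\psi_{L_j+u_j(x)}f(x)$ is straight of type $j$ on $\cl(N_j\smallsetminus N_{j-1})$;
\item[(ii)] $\|v\|_\infty\|u_j-u_{j+1}\|_\infty\le\delta\,(L_j-L_{j+1})$ for $j<n$.
\end{enumerate}
Then $f$ is homotopic to a semi-conjugacy that maps every complete orbit in $N_j\smallsetminus N_{j-1}$ into $\Lambda_j$. It is time-preserving if $\psi$ is gradient-like.
\end{proposition}

\begin{proof}
Let $\tau_j$ be the entrance time of $N_j$, so that $-\infty=\tau_n\le\dots\le\tau_0=\infty$. For $0<j<n$ let $\theta_j(x)$ be the number
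\[
\frac{-\tau_j(x)-L_{j+1}}{L_j-L_{j+1}}
\]
truncated to $[0,1]$. These functions are continuous. Define
\begin{align*}
L(x)&=L_n+\sum_{0<j<n}\theta_j(x)(L_j-L_{j+1}), & b(x)&=\varphi_{-L(x)}x,\\
U(x)&=u_n(b(x))+\sum_{0<j<n}\theta_j(x)(u_j-u_{j+1})(b(x)), & g(x)&=\psi_{L(x)+U(x)}f(b(x)).
\end{align*}
The maps
\begin{equation}\label{homotopy}
f_s(x)=\psi_{s(L(x)+U(x))}f(\varphi_{-sL(x)}x),\qquad s\in[0,1],
\end{equation}
form a homotopy from $f$ to $g$.

Fix $x$, write $\tau_j=\tau_j(x)$, and put $\gamma_x(t)=g(\varphi_tx)$. The real line is the union of at most $2n-1$ consecutive intervals of the following two kinds. Intervals without interior are ignored.

On the interval $[\tau_j+L_j,\tau_{j-1}+L_j]$ we have $\theta_i(\varphi_tx)=1$ for $i\ge j$ and $\theta_i(\varphi_tx)=0$ for $i<j$. The lag equals $L_j$, the base point $\varphi_{t-L_j}x$ lies in $\cl(N_j\smallsetminus N_{j-1})$, and $\gamma_x(t)=g_j(\varphi_{t-L_j}x)$.

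On the interval $[\tau_j+L_{j+1},\tau_j+L_j]$ only $\theta_j$ varies. The lag equals $t-\tau_j$, so the base point is the \emph{constant} point $b=\varphi_{\tau_j}x$. Hence $\gamma_x$ runs along the $\psi$-orbit of $f(b)$ at the rate
\[
1+\frac{u_j(b)-u_{j+1}(b)}{L_j-L_{j+1}} .
\]

By (i) and (ii) respectively, $|\gamma_x(t+s)-\psi_s\gamma_x(t)|\le\delta$ whenever $s\in[0,1]$ and $t,t+s$ lie in one of these intervals. Adding the errors, each amplified by at most $K$, shows that $\gamma_x$ is a $2nK\delta$-orbit, and therefore an $(\varepsilon/K)$-orbit.

Define $h(x)=S\gamma_x(0)$ and $a(x)=1+a_{\gamma_x}(0)$. Both are continuous. Shift-equivariance gives $h(\varphi_tx)=S\gamma_x(t)$ and $a(\varphi_tx)=1+a_{\gamma_x}(t)$, so $h$ is a semi-conjugacy. It is $r$-close to $g$ and thus homotopic to $f$. If the orbit of $x$ lies in $N_j\smallsetminus N_{j-1}$, then $\gamma_x$ stays within $r$ of $\Lambda_j$ by \eqref{near}, and $S\gamma_x$ stays within $2r$. Both limit sets of $S\gamma_x$ then lie in $\Lambda_j$, which forces $h(x)\in\Lambda_j$.
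\end{proof}

\subsection{Straightening over one stable set}
Let $f$ be compatible with $(M_1,\dots,M_n)$. We begin with a change of time, which is not needed if $\psi$ is gradient-like.

Suppose that $\Lambda_j$ is not a rest point. On $M_j$ the phase $\sigma$ is a continuous cocycle. By (C3) and compactness there are $c,T_0>0$ such that every $x\in M_j$ has $\sigma(t,x)\ge c$ for some $t\in(0,T_0]$. Concatenating such segments gives a $T$ with $\sigma(T,\cdot)>0$ on $M_j$. Put $\lambda=\sigma(T,\cdot)/T$ on $M_j$. For $x\in M_j$,
\[
\int_0^t\lambda(\varphi_sx)\,ds=\frac1T\int_t^{t+T}\sigma(s,x)\,ds-\frac1T\int_0^T\sigma(s,x)\,ds=\sigma(t,x)+O(1).
\]
Do this for all such $j$, extend $\lambda$ to a positive continuous function on $X$, and use $\int_0^t\lambda(\varphi_sx)\,ds$ as the new time. This changes neither compatibility nor the set of semi-conjugacies. We may therefore assume that
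\begin{equation}\label{normal}
\sup\bigl\{|\sigma(t,x)-t| \bigm| x\in M_j,\ t\ge0\bigr\}<\infty
\end{equation}
whenever $\Lambda_j$ is not a rest point.

\begin{lemma}\label{local}
Assume \eqref{normal}. Let $N$ be an attracting block with $A_j\subset N\subset O_j$, and put $Z=N\smallsetminus O_{j-1}$. There is a continuous function $u$ on $X$ such that $x\mapsto\psi_{L+u(x)}f(x)$ is straight of type $j$ on $Z$ for all large $L$. If $\Lambda_j$ is a rest point, one can take $u=0$.
\end{lemma}

\begin{proof}
The set $f(Z)$ is a compact subset of $W_j$. So \eqref{near} holds for any continuous $u$ and all large $L$, which settles the case of a rest point.

Otherwise let $D_T=\{(t,x)\mid 0\le t\le T,\ x,\varphi_tx\in Z\}$. By (C1) an orbit segment with both endpoints in $Z$ lies in $Z$. By (C2) and Lemma \ref{phase}, the function $c(t,x)=\sigma(t,x)-t$ is additive along orbits and continuous on the compact set $D_T$. We first show that
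\begin{equation}\label{sublinear}
\max_{D_T}|c|=o(T)\quad\text{as } T\to\infty .
\end{equation}
By Lemma \ref{sandwich} the only Morse set that meets $Z$ is $M_j$, so $M_j$ is the maximal invariant subset of $Z$. Let $C$ be the bound in \eqref{normal} and fix $T_1>0$. By continuity, $|c(T_1,x)|\le C+1$ for all $x$ near $M_j$ at which this number is defined. An orbit segment in $Z$ is that near to $M_j$ except for a bounded time at its two ends. Cutting it into pieces of length $T_1$ gives $|c(t,x)|\le(C+1)t/T_1+C'$, where $C'$ depends only on $T_1$. Since $T_1$ is arbitrary, \eqref{sublinear} follows.

For a function $u$ on $Z$ write $\partial u(t,x)=u(\varphi_tx)-u(x)$. We claim that $c+\partial u$ can be made uniformly small on $D_1$ with $u$ continuous. Let $e(x)=\sup\{t\ge0\mid\varphi_tx\in Z\}$, which is upper semi-continuous, and put
\[
\bar c(s,x)=c\bigl(\min\{s,e(x)\},x\bigr),\qquad u_T(x)=\frac1T\int_0^T\bar c(s,x)\,ds .
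\]
The function $u_T$ is bounded and Borel. For $(t,x)\in D_1$ we have $\bar c(s+t,x)=c(t,x)+\bar c(s,\varphi_tx)$, and thus
\[
c(t,x)+\partial u_T(t,x)=\frac1T\Bigl(\int_T^{T+t}\bar c(s,x)\,ds-\int_0^t\bar c(s,x)\,ds\Bigr).
\]
This tends to $0$ uniformly by \eqref{sublinear}. Now let $\nu$ be a signed measure on $D_1$ that annihilates $\partial u$ for every continuous $u$. Its images under $(t,x)\mapsto x$ and $(t,x)\mapsto\varphi_tx$ coincide. Hence $\nu$ annihilates every $\partial u_T$, and therefore also $c$. The claim follows from the Hahn--Banach theorem.

Choose a continuous $u$ with $\|v\|_\infty|c+\partial u|\le\delta/2$ on $D_1$ and extend it to $X$. By Lemma \ref{phase}, as $L\to\infty$, the distance from $\psi_{L+u(\varphi_tx)}f(\varphi_tx)$ to
\[
\psi_{L+u(\varphi_tx)+\sigma(t,x)}f(x)=\psi_{(c+\partial u)(t,x)}\,\psi_t\,\psi_{L+u(x)}f(x)
\]
tends to $0$ uniformly on $D_1$. This gives \eqref{equi}.
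\end{proof}

\subsection{Semi-conjugacies onto structurally stable flows}

\begin{proof}[Proof of Theorem \ref{A}]
If $h$ is a semi-conjugacy, then the sets $h^{-1}\Lambda_j$ form a Morse decomposition with $\ell_\varphi=\ell_\psi\circ h$. Conditions (C2) and (C3) hold because $h$ maps orbits to orbits and preserves their direction.

Conversely, let $f$ be compatible and assume \eqref{normal}. We construct the data of Proposition \ref{lag} by downward induction, starting from $N_n=X$. Suppose that an attracting block $N_j$ with $A_j\subset N_j\subset O_j$ has been chosen, and let $Z_j=N_j\smallsetminus O_{j-1}$. Take $u_j$ from Lemma \ref{local}. Choose $L_j$ so large that $g_j$ is straight of type $j$ on $Z_j$ and, if $j<n$, that $L_j>L_{j+1}$ and (ii) holds. Then $g_j$ is straight of type $j$ on the closure of an open neighborhood $B_j$ of $Z_j$.

The set $N_j\smallsetminus B_j$ is a compact subset of $O_{j-1}$. By Lemmas \ref{sandwich} and \ref{blocklemma} there is an attracting block $N$ with
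\[
A_{j-1}\cup(N_j\smallsetminus B_j)\subset N\subset O_{j-1}.
\]
Put $N_{j-1}=N\cap N_j$. This is an attracting block between $A_{j-1}$ and $O_{j-1}$. Moreover $N_j\smallsetminus N_{j-1}\subset B_j$, which gives (i). The induction ends with $N_0\subset O_0=\varnothing$. Since $M_j\subset N_j\smallsetminus N_{j-1}$, Proposition \ref{lag} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Carry out the preceding induction for the flow $\psi$ and the identity map, with all $u_j=0$. It gives attracting blocks $N_j\subset Y$ and numbers $L_1>\dots>L_n$ such that
\[
\dist(\psi_{L_j}y,\Lambda_j)<\delta/(1+K)\qquad\text{for } y\in\cl(N_j\smallsetminus N_{j-1}).
\]
These data depend on $\psi$ alone. Let $\varphi$ and $f$ be as in the theorem and put $\hat f=f\circ\ev$. The sets $\hat f^{-1}N_j$ are attracting blocks for the shift flow on $\widehat X$. The map $\psi_{L_j}\circ\hat f$ satisfies \eqref{near} on the closure of the $j$-th tile. Since $\Lambda_j$ is a rest point it also satisfies \eqref{equi}, whatever $\varphi$ is. So Proposition \ref{lag} gives a time-preserving semi-conjugacy $h$ homotopic to $\hat f$.

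Now let $X=Y$ and $f=\mathrm{id}$. The space $\widehat X$ is the inverse limit of the map $\varphi_1$, which is homotopic to the identity. By continuity of \v Cech cohomology, $h^*=\ev^*$ is an isomorphism. In particular it is non-zero on $H^{\dim Y}(Y;\Z_2)$, and so $h$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider a continuous family in $\mathscr F$, parametrized by a closed ball $B$ of any dimension, that consists of time-preserving semi-conjugacies over $\partial B$. It suffices to deform it within $\mathscr F$, relative to $\partial B$, into a family of time-preserving semi-conjugacies.

Regard the family as one map $f$ on $X\times B$, with the flow acting on the first factor and with Morse sets $M_j\times B$. Then $\ell_\psi\circ f=\ell_\varphi$, so $f$ is compatible. The proof of Theorem \ref{A} applies with $U=0$ and without a change of time. The homotopy \eqref{homotopy} from $f$ to $g$ stays in $\mathscr F$, because stable sets are invariant. It is stationary over $\partial B$.

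To pass from $g$ to $h$, let $\gamma_{x,s}$, for $s\in[0,\infty]$, be the curve that equals $\gamma_x$ on $[-s,s]$ and is continued by orbits of $\psi$ on both sides. Since $\gamma_x$ is an $(\varepsilon/K)$-orbit, $\gamma_{x,s}$ is an $\varepsilon$-orbit. It depends continuously on $(x,s)$. Thus $h_s(x)=S\gamma_{x,s}(0)$ is a homotopy from $h_0=g$ to $h_\infty=h$. It is stationary over $\partial B$, where $\gamma_x$ is an orbit.

Finally let $\ell_\varphi(x)=j$. For finite $s$ the curve $\gamma_{x,s}$ converges to $\Lambda_j$. The orbit $S\gamma_{x,s}$ converges to a rest point within distance $r$ of $\Lambda_j$, so $h_s(x)\in W_j$. For $s=\infty$ this follows from $h(M_j\times B)\subset\Lambda_j$.
\end{proof}

\begin{remark}
The function $V$ in Lemma \ref{blocklemma} can be averaged along the flow and then smoothed, cf.\ \cite{Wi}. The blocks in Theorem \ref{B} are then intersections of $n-1$ domains whose boundaries are smooth hypersurfaces transverse to $v$. Every Lipschitz vector field that crosses these hypersurfaces in the same direction as $v$ has $\psi$ as a factor.
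\end{remark}

\subsection{The two topologies}
The open sets of the \emph{block-flow topology} of \cite{SpV} are the sets $U$ with $\varphi_t(U)\subset\Int U$ for all $t>0$. Call a map \emph{bi-continuous} if it is continuous both for the given topologies and for the block-flow topologies.

\begin{corollary}\label{bitop}
Let $\psi$ be gradient-like. A homotopy class of maps $X\to Y$ contains a bi-continuous map if and only if it contains a time-preserving semi-conjugacy.
\end{corollary}

\begin{proof}
If $h$ is a semi-conjugacy and $U$ is block-flow open, then $\varphi_t(h^{-1}U)\subset h^{-1}\Int U\subset\Int h^{-1}U$ for $t>0$. So $h$ is bi-continuous. Conversely, attracting blocks are the closed sets that are block-flow open. A bi-continuous map therefore pulls attracting blocks back to attracting blocks, and Theorem \ref{B} applies.
\end{proof}

Beyond the gradient-like case attracting blocks are not enough, even if all of them are used.

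\begin{proposition}\label{converse}
If $\psi$ is structurally stable but not gradient-like, then there is a flow $\varphi$ on $Y$ such that every attracting block of $\psi$ is an attracting block of $\varphi$, while $\psi$ is not a factor of $\varphi$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the flow of $\beta v$, where $\beta\ge0$ is smooth and vanishes exactly on $\Omega=\bigcup_j\Lambda_j$. The boundary of an attracting block of $\psi$ consists of wandering points and thus misses $\Omega$. So the block is attracting for $\varphi$.

The flow $\psi$ has a periodic orbit. Its preimage under a surjective semi-conjugacy would be a non-empty compact invariant set of $\varphi$ without rest points. Such a set misses $\Omega$ and is invariant under $\psi$, which is impossible.
\end{proof}

\section{Algebraization and finite models}\label{simplicial}

In this section $\varphi$ is a semi-flow on a compact metric space $X$ with a Morse tessellation $\tile\colon X\to\sP$. Write $N_{\le p}$ and $N_{<p}$ for the blocks of the corresponding down-sets, so that $T_p=N_{\le p}\smallsetminus N_{<p}$. For a locally compact space $T$, let $T^+$ be its one-point compactification.

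\subsection{Itineraries}
An \emph{itinerary} is a non-increasing, right-continuous step function $\R\to\sP$. Let $\mathfrak m$ be the probability measure on $\R$ with distribution function $F(t)=1/(1+e^{-t})$. Pushing $\mathfrak m$ forward is a bijection from itineraries to $\Delta(\sP)$.

On a simplex $[p_0,\dots,p_k]$ with $p_0<\dots<p_k$ use the coordinates $c_i=\mu(p_i)+\dots+\mu(p_k)$. Then $c_i=F(t_i)$, where $t_i$ is the time at which the itinerary drops below $p_i$. Under the shift, $\dot c_i=-c_i(1-c_i)$. Hence
\[
\dot\mu(p_i)=\dot c_i-\dot c_{i+1}=\mu(p_i)\bigl(c_{i+1}-(1-c_i)\bigr),
\]
which is Eqn.\ \eqref{model}. Thus the model flow is the shift on itineraries.

For $\gamma\in\widehat X$ let $h(\gamma)\in\Delta(\sP)$ be the point that corresponds to the itinerary $\tile\circ\gamma$. In terms of the entrance times of the blocks $\ev^{-1}N_{<p}$ and $\ev^{-1}N_{\le p}$,
\[
h(\gamma)(p)=F(\tau_{<p}(\gamma))-F(\tau_{\le p}(\gamma)).
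\]
So $h$ is continuous, and it is equivariant by construction. This proves the first assertion of Theorem \ref{D}.

\subsection{Connection maps}
Let $q$ cover $p$. For $x\in N_{\le q}$ let $\tau(x)\in[0,\infty]$ be the first time at which the forward orbit of $x$ lies in $N_{<q}$. This function is continuous, as in Section \ref{blocks}. Since $p$ is maximal below $q$, the tile $T_p$ is open in $N_{<q}$. Therefore
\[
O=\{x\in N_{\le q}\mid\tau(x)<\infty,\ \varphi_{\tau(x)}x\in T_p\}
\]
is an open neighborhood of $T_p$ in $T_p\cup T_q$. The map
\[
\Phi\colon O\to[0,\infty)\times T_p,\qquad \Phi(x)=(\tau(x),\varphi_{\tau(x)}x),
\]
is proper, because preimages of compact sets are closed in $N_{\le q}$. It is the identity on $T_p=\Phi^{-1}(\{0\}\times T_p)$. Restricting $\Phi$ to $O\cap T_q$ and sending the rest of $T_q$ to infinity gives a continuous pointed map
\[
\Theta_{pq}\colon T_q^+\to\bigl((0,\infty)\times T_p\bigr)^+ .
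\]

\begin{lemma}\label{connection}
Under the suspension isomorphism, $\Theta_{pq}^*=\pm\delta_{pq}$.
\end{lemma}

\begin{proof}
The suspension isomorphism is the connecting homomorphism of the closed subset $\{0\}\times T_p$ of $[0,\infty)\times T_p$. Connecting homomorphisms in $H_c^*$ are natural for the proper map $\Phi$, and for extension by zero from $O$ to $T_p\cup T_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $T>0$ and $s_1,\dots,s_{k-1}>0$. Compose the successive suspensions of the maps $\Theta_{p_{i-1}p_i}$, and then apply the map induced by $\varphi_T$ on $T_{p_0}^+=N_{\le p_0}/N_{<p_0}$. This yields
\[
\Theta\colon T_{p_k}^+\to\bigl((0,\infty)^k\times T_{p_0}\bigr)^+ .
\]
The map induced by $\varphi_T$ is homotopic to the identity. By Lemma \ref{connection} and the hypothesis, $\Theta$ is not null-homotopic.

We claim that the image of $\Theta$ meets $\{(T,s_{k-1},\dots,s_1)\}\times T_{p_0}$. Identify $(0,\infty)^k$ with $\R^k$ so that this tuple is the origin. If the claim were false, multiplying the $\R^k$-coordinate by $\lambda\in[1,\infty]$ would be a null-homotopy of $\Theta$.

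Hence there is a forward orbit that spends time $T$ in $T_{p_k}$, then times $s_{k-1},\dots,s_1$ in $T_{p_{k-1}},\dots,T_{p_1}$ consecutively, and then time at least $T$ in $T_{p_0}$. Parametrize it as $\gamma_T\colon[-T,\infty)\to X$. By compactness of $X$ and a diagonal argument, $\gamma_T$ converges to a complete orbit $\gamma$ along a sequence $T\to\infty$.

Suppose that $\gamma_T$ lies in $T_p$ on an open interval $I$ for all large $T$. Then $\gamma(I)\subset N_{\le p}$. If $\gamma(t)\in N_{<p}$ for some $t\in I$, then $\gamma(t')\in\Int N_{<p}$ for all later $t'\in I$, which contradicts the convergence. So $\gamma(I)\subset T_p$. The itinerary of $\gamma$ is therefore $p_k,\dots,p_0$, with the prescribed times $s_i$.

These itineraries and their shifts fill the open simplex. The image of $h$ is compact, so it contains the closed simplex.
\end{proof}

\begin{corollary}\label{mccord}
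If the composite of connecting homomorphisms along every maximal chain of $\sP$ is non-zero, then the flow \eqref{model} on $\Delta(\sP)$ is a time-preserving factor of $\varphi$. This holds in particular if all Conley indices are non-zero and every $\delta_{pq}$ is injective.
\end{corollary}

\begin{proof}
The maximal chains give the maximal simplices, so Theorem \ref{D} applies. For a chain with one element $p$ the hypothesis means $H^*_c(T_p)\ne0$, and then $T_p$ contains a complete orbit by Wa\.zewski's principle.
\end{proof}

Thus the indices need not be those of rest points, the connection matrix need not be unique, and $\sP$ need not be a face poset. When some composites vanish, Theorem \ref{D} still provides the subcomplex spanned by the other chains.

\subsection{Parabolic flows}
Let $y$ be a proper skeletal braid, and let $\varphi$ be any parabolic flow for which $y$ is stationary, as in \cite[Ch.\ 5]{SpV}. The relative braid classes form a Morse tessellation $X\to\sSC$ that depends only on $y$. Let $\dd$ be its connection matrix over a field.

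\begin{corollary}
Let $\cS_0,\dots,\cS_k$ be braid classes with consecutive lap numbers such that
\[
\dd(\cS_0,\cS_1)\cdots\dd(\cS_{k-1},\cS_k)\ne0 .
\]
Then the flow \eqref{model} on the $k$-simplex is a factor of a compact invariant set of $\varphi$. For any $s_1,\dots,s_{k-1}>0$ there is a complete solution that lies in $\cS_k$ for all negative times, then spends exactly time $s_i$ in $\cS_i$ for $i=k-1,\dots,1$, and afterwards remains in $\cS_0$.
\end{corollary}

\begin{proof}
The lap number is strictly increasing on $\sSC$, so $\cS_i$ covers $\cS_{i-1}$. The entry of a connection matrix at a covering pair is the connecting homomorphism of that pair, cf.\ \cite{Fz}. Since the blocks are subcomplexes of a finite complex, this entry is dual to $\delta_{\cS_{i-1}\cS_i}$. Apply Theorem \ref{D}, and note that $\ev$ is injective by backward uniqueness.
\end{proof}

For instance, in the pseudo-Anosov example of \cite[Sect.\ 1.3]{SpV} one has $\dd\cS_9=\cS_7+\cS_8$ and $\dd\cS_7=\dd\cS_8=\cS_6$, with lap numbers $8,7,7,6$. The image of $h$ therefore contains the triangles $[\cS_6,\cS_7,\cS_9]$ and $[\cS_6,\cS_8,\cS_9]$ for every parabolic flow with this skeleton. No variational structure or transversality is needed.

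\section{Postlude}

\subsection{Topology versus algebra}
Theorems \ref{B} and \ref{D} use different information. The hypothesis of Theorem \ref{D} is invariant under continuation. The tessellation of Theorem \ref{B} also retains connecting orbits that cancel in homology. For the same reason Theorem \ref{B} asserts the existence of a suitable tessellation, and does not hold for every Morse tessellation of $\psi$. We have not shown that the condition in Theorem \ref{D} is necessary for a simplex to be forced. Its proof only uses that $\Theta$ is essential, so finer invariants than ordinary cohomology can be used.

\subsection{Infinite dimensions}
The sources in Theorems \ref{A}--\ref{D} are arbitrary compact metric spaces, and so they include global attractors of dissipative partial differential equations and delay equations. The models are finite dimensional. The variable lag applies $\psi$ only in forward time, so an extension of Proposition \ref{shadowing} to Morse--Smale semi-flows on Banach spaces should allow scalar parabolic equations as models. We leave this open.

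\end{document}
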